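\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cW}{\mathcal{W}_1}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\card}{\mathrm{card}}

\title{Expanders with many light edges have negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salez proved that graphs with almost non-negative Ollivier-Ricci curvature have a macroscopic number of eigenvalues near $1$, provided that the average of $\deg\log\deg$ stays bounded, and he asked whether this assumption can be relaxed. We replace it with a necessary and sufficient condition: the number of eigenvalues near $1$ is of the order of the number of edges if and only if a positive proportion of the edges have both endpoints of bounded degree. The other degrees are arbitrary, and the bounds are explicit. In particular, a first moment is enough for sequences that have a Benjamini-Schramm limit. No lower exponent works: we construct expanders with non-negative curvature at every edge that have a Benjamini-Schramm limit and bounded degree moments of every order $p<1$.
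\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Non-negative curvature}
Ollivier \cite{O09} measures the curvature of a space by asking whether one step of a random walk brings two nearby points closer together. Let $G=(V,E)$ be a finite simple graph without isolated vertices, with graph distance $\dd$. Let $Q(x,y)=\mathbf 1_{x\sim y}/\deg(x)$ be the transition matrix of the simple random walk, and $P=(I+Q)/2$ that of the lazy walk. The \emph{Ollivier-Ricci curvature} of an edge $\{x,y\}$ is
\[
\kappa(x,y):=1-\cW\big(P(x,\cdot),P(y,\cdot)\big),
\]
where $\cW$ is the $L^1$ transportation distance associated with $\dd$. We denote the eigenvalues of $P$ by $1=\lambda_1\ge\dots\ge\lambda_{|V|}\ge0$, and we set
\[
\cN_\rho(G):=\card\{i\colon\lambda_i>\rho\}.
\]

Milman and Naor asked whether bounded-degree expanders can be non-negatively curved \cite[Problem T]{O10}. Salez \cite{S} showed that they cannot, in the following robust form. Consider graphs $G_n=(V_n,E_n)$ whose curvature is \emph{almost non-negative}, meaning that
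\begin{equation}\label{eq:curv}
\forall\varepsilon>0,\qquad\frac{\card\{e\in E_n\colon\kappa(e)<-\varepsilon\}}{|E_n|}\xrightarrow[n\to\infty]{}0.
\end{equation}
If in addition
\begin{equation}\label{eq:dlogd}
\sup_n\frac1{|V_n|}\sum_{x\in V_n}\deg(x)\log\deg(x)<\infty,
\end{equation}
then
\begin{equation}\label{eq:poor}
\forall\rho<1,\qquad\liminf_{n\to\infty}\frac{\cN_\rho(G_n)}{|V_n|}>0.
\end{equation}

Much more is now known about graphs that have maximum degree $\Delta$ and are non-negatively curved at \emph{every} edge. M\"unch and Salez \cite{MS} bounded their conductance by $O(\sqrt{\Delta\log\Delta/\log|V|})$, and Hutchcroft and Lopez \cite{HL} extended this bound to all scales. After work of Brena, Hutchcroft and M\"unch \cite{BHM} and of Zhou \cite{Z}, their volume growth was shown to be polynomial by Bai, Cheng and Hua \cite{BCH}; see also \cite{short}. These estimates all depend on the maximum degree. They therefore do not address the following question, which is raised in \cite{S}.

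\begin{question}\label{q}
Is the moment condition \eqref{eq:dlogd} needed for \eqref{eq:poor}, and how far can it be relaxed?
\end{question}

Condition \eqref{eq:dlogd} enters \cite{S} because the proof uses the asymptotic entropy of the walk on a local weak limit. It cannot simply be replaced by a bound on the average degree. Indeed, the star with $n$ leaves has average degree less than $2$ and curvature $1/n$, while its spectrum is contained in $\{0,\frac12,1\}$ and the eigenvalue $1$ is simple.

\subsection{Main result}
What the star lacks is an edge with \emph{two} endpoints of small degree. Call an edge \emph{$\Delta$-light} if both of its endpoints have degree at most $\Delta$, and let $E_\Delta(G)$ be the set of such edges. Throughout the paper, $\Delta\ge2$ is an integer and $C$ denotes a large absolute constant.

\begin{theorem}[Main result]\label{th:main}
Let $\theta,\rho\in(0,1)$, and set
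\[
\varepsilon:=\exp\left(-\exp\left(\frac{C\Delta}{\theta^5(1-\rho)^5}\right)\right).
\]
Every finite graph $G=(V,E)$ has at least one of the following properties:
\begin{itemize}
\item few of its edges are light: $|E_\Delta(G)|<\theta|E|$;
\item many of its eigenvalues are close to $1$: $\cN_\rho(G)\ge\varepsilon|E|$;
\item many of its edges are negatively curved: $\card\{e\in E\colon\kappa(e)<-\varepsilon\}\ge\varepsilon|E|$.
\end{itemize}
\end{theorem}

Since $|E|\ge|V|/2$, this contains the theorem of Salez: under \eqref{eq:dlogd}, half of the edges are $\Delta$-light once $\Delta$ is large enough. The new sparsity condition cannot be weakened, because it is also necessary.

\begin{theorem}[Exact criterion]\label{th:iff}
Let $G_n=(V_n,E_n)$ be finite graphs satisfying \eqref{eq:curv}. The following are equivalent:
\begin{enumerate}[(i)]
\item $\liminf_n|E_\Delta(G_n)|/|E_n|>0$ for some $\Delta$;
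\item $\liminf_n\cN_\rho(G_n)/|E_n|>0$ for every $\rho<1$;
\item $\liminf_n\cN_\rho(G_n)/|E_n|>0$ for some $\rho>1/2$.
\end{enumerate}
\end{theorem}

When the average degree is bounded, (ii) is the same as \eqref{eq:poor}, so (i) is the answer to Question~\ref{q}. Recall that $(G_n)$ has a \emph{local weak limit}, or Benjamini-Schramm limit \cite{BS}, if for every $r$ the law of the ball of radius $r$ around a uniform vertex converges to a probability distribution on finite rooted graphs.

\begin{corollary}[A first moment suffices]\label{co:first}
Under \eqref{eq:curv}, the conclusion \eqref{eq:poor} holds if the empirical degree distributions are uniformly integrable. It also holds if the average degree is bounded and $(G_n)$ has a local weak limit.
\end{corollary}

A local weak limit already rules out stars, so one may hope that no moment is needed at all, at least when \emph{every} edge is non-negatively curved. Our second main result disproves this.

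\begin{theorem}[Non-negatively curved expanders]\label{th:example}
There are finite connected graphs $G_n=(V_n,E_n)$ with $|V_n|\to\infty$ such that
\begin{enumerate}[(a)]
\item $\kappa(e)\ge0$ for every $e\in E_n$;
\item $\lambda_2(G_n)\le0.99$;
\item $(G_n)$ has a local weak limit;
\item $\sup_n\frac1{|V_n|}\sum_{x\in V_n}\deg(x)^p<\infty$ for every $p<1$.
\end{enumerate}
\end{theorem}

Thus, among locally convergent sequences, a bound on the $p$-th moment of the degrees excludes non-negatively curved expanders if and only if $p\ge1$. By (c), these graphs have $\Omega(|V_n|)$ light edges, so $|E|$ cannot be replaced with $|V|$ throughout Theorem~\ref{th:main}.

\begin{remark}[The limit]
By the continuity of spectral measures \cite[Section 3.3]{S}, the limit in (c) is a unimodular random graph with non-negative curvature and spectral radius at most $0.99$. The integrability assumption under which \cite{S} shows that such graphs have spectral radius $1$ therefore cannot be dropped.
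\end{remark}

Theorem~\ref{th:main} comes from a geometric statement in which there is no sparsity assumption: the light part of an almost non-negatively curved graph is hyperfinite. We write $\vol(S):=\sum_{x\in S}\deg(x)$, degrees being always measured in the original graph.

\begin{theorem}[Light edges can be cut into small pieces]\label{th:cut}
Let $\delta\in(0,1)$ and $\varepsilon:=\exp(-\exp(C\Delta/\delta^5))$. Let $G$ be a finite graph in which fewer than $\varepsilon|E|$ edges have curvature below $-\varepsilon$. Then one can delete at most $\delta|E|$ edges so that every remaining $\Delta$-light edge lies in a connected component of volume at most $1/\varepsilon$.
\end{theorem}

Finally, when all the edges are light, the amount of negative curvature that we can tolerate is polynomial in $1/\Delta$. Write $\kappa_-:=\max(-\kappa,0)$.

\begin{theorem}[Growing degrees]\label{th:growing}
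Let $\rho\in(0,1)$, and let $G$ have maximum degree at most $\Delta$. Then
\[
\frac1{|E|}\sum_{e\in E}\kappa_-(e)\le\Delta^{-C/(1-\rho)}\quad\Longrightarrow\quad\cN_\rho(G)\ge\Delta^{-C\Delta/(1-\rho)^2}\,|E|.
\]
\end{theorem}

In particular, large graphs with spectral gap bounded below and $\Delta=o(\log|V|/\log\log|V|)$ have a proportion at least $\Delta^{-O(1)}$ of negatively curved edges. In this range of degrees, \cite{MS} guarantees the existence of one such edge.

\subsection{Proof outline}
\paragraph{The positive results.} We use neither entropy nor graph limits. The first observation is that, in the absence of negative curvature, a light edge bounds the degrees in its neighbourhood. Most light edges are therefore surrounded by a large region with controlled degrees and almost non-negative curvature. The second observation is that a stationary walk which has recently visited these edges returns to them many times. Each return gives two coupled walks a chance to get closer, so the heat kernel varies slowly in this region. We then cut the region into bounded cells by coupling all the heat kernels at once. The coupling of two walks is that of \cite{S}, which goes back to \cite{BD,M}. The passage from total variation to cells is due to Hutchcroft and Lopez \cite{HL}, and uses a coupling of Angel and Spinka \cite{AS}.

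\paragraph{The example.} The graphs of Theorem~\ref{th:example} consist of cliques arranged in levels. The walk drifts upwards, which creates the spectral gap, but most of the vertices are near the bottom, which creates the local limit. For this, degrees must grow sharply from one level to the next. Consecutive levels then have few common neighbours, and this tends to make the curvature negative. We overcome the difficulty by alternating two kinds of layers. In the first kind, downward moves become extremely rare, at the cost of increasing the number of vertices. In the second kind, which has the shape of a cube, downward moves commute and can be coupled for free, while the number of vertices drops by a much larger factor.

\paragraph{Further questions.} The sparsity condition in Theorem~\ref{th:main} is optimal, but we do not claim that the value of $\varepsilon$ is. For bounded degrees and exact non-negative curvature, polynomial growth \cite{BCH} gives a much better dependence on $1-\rho$. We do not know whether a polynomial dependence holds in our generality. Nor do we know whether the exponent $C/(1-\rho)$ in Theorem~\ref{th:growing} can be replaced with an absolute constant.

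\paragraph{Organization of the paper.} Section~\ref{sec:walks} collects four estimates that hold on any finite graph. Section~\ref{sec:proof} proves all the positive results. Section~\ref{sec:example} proves Theorem~\ref{th:example} and can be read independently.

\section{Random walks on finite graphs}\label{sec:walks}
Let $G=(V,E)$ be a finite graph. We write $(X_s)$ for the lazy walk, $\pi(x)=\deg(x)/(2|E|)$ for its stationary law, and $B(x,r)$ for the ball of radius $r$ around $x$. For $A\subseteq V$, we denote by $\partial A$ the set of edges with exactly one endpoint in $A$, and we set
\[
T_t(A):=\card\{0\le s<t\colon X_s\in A\}.
\]

\subsection{Total variation}
We use the following fact, which is the lemma on good optimal couplings in \cite[Section 3.2]{S}. It requires no curvature assumption.

\begin{lemma}[Salez]\label{lm:salez}
Let $x\ne y$ be in the same connected component. There is a coupling $(X,Y)$ of $P(x,\cdot)$ and $P(y,\cdot)$ such that
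\[
\EE[\dd(X,Y)]=\cW\big(P(x,\cdot),P(y,\cdot)\big)\qquad\text{and}\qquad\PP\big(\dd(X,Y)<\dd(x,y)\big)\ge\frac1{2\deg(x)}.
\]
\end{lemma}

The next estimate is a version of the total-variation bounds of \cite{S,MS} that allows for negative curvature. Define
\[
\tv_t(x):=\max_{y\sim x}\|P^t(x,\cdot)-P^t(y,\cdot)\|_{\mathrm{TV}},\qquad K_R(x):=\max\{\kappa_-(e)\colon e\in E,\ e\subseteq B(x,R)\}.
\]

\begin{lemma}[Coupling near vertices of small degree]\label{lm:tv}
Let $A$ be a set of vertices of degree at most $\Delta$. For all $x\in V$ and all integers $R\ge2$ and $t\ge1$,
\[
\tv_t(x)\le\frac4R+4\sum_{s=0}^{t-1}P^sK_R(x)+\PP_x\big(T_t(A)<2\Delta R^2\big).
\]
\end{lemma}

\begin{proof}
Fix $y\sim x$. Run two lazy walks from $X_0=x$ and $Y_0=y$, using the coupling of Lemma~\ref{lm:salez} at each step until they meet, and moving them together afterwards. Put $Z_s=\dd(X_s,Y_s)$, let $(\mathcal F_s)$ be the filtration of the pair, and let $\sigma$ be the first time at which $Z_s=0$ or $Z_s\ge R$. On $\{s<\sigma\}$, the triangle inequality for $\cW$ along a geodesic from $X_s$ to $Y_s$ gives
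\[
\EE[Z_{s+1}-Z_s\mid\mathcal F_s]\le R\,K_R(X_s).
\]
The function $\psi(z)=z(4R-z)$ satisfies $\psi(z')-\psi(z)=(4R-2z)(z'-z)-(z'-z)^2$. Hence, on $\{s<\sigma\}$,
\[
\EE[\psi(Z_{s+1})-\psi(Z_s)\mid\mathcal F_s]\le4R^2K_R(X_s)-\frac1{2\deg(X_s)}.
\]
Summing over $s$, we obtain
\[
\EE[M]\le4R+4R^2\sum_{s=0}^{t-1}P^sK_R(x),\qquad\text{where}\quad M:=\psi(Z_{t\wedge\sigma})+\sum_{s<t\wedge\sigma}\frac1{2\deg(X_s)}.
\]
Since $Z_{t\wedge\sigma}\le R+1$, both terms of $M$ are non-negative. Suppose that $X_t\ne Y_t$ and $T_t(A)\ge2\Delta R^2$. If $\sigma\le t$, then $Z_\sigma\in\{R,R+1\}$ and the first term is at least $R^2$. If $\sigma>t$, then the second term is at least $R^2$. Markov's inequality for $M$ completes the proof.
\end{proof}

\subsection{Returns to a set}
The last term in Lemma~\ref{lm:tv} need not be small at every vertex. It is small on average once we localize with a suitable cut-off function.

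\begin{lemma}[Cut-off function]\label{lm:cutoff}
Let $A\subseteq V$ and let $\ell\ge1$ be an integer. There is $\phi\colon V\to[0,1]$, equal to $1$ on $A$ and to $0$ at distance at least $\ell$ from $A$, such that for all integers $n,t\ge1$,
\[
\sum_{\{x,y\}\in E}|\phi(x)-\phi(y)|\le\frac{2|E|}{\sqrt\ell}\qquad\text{and}\qquad\sum_{x\in V}\pi(x)\phi(x)\,\PP_x\big(T_t(A)<n\big)\le\frac{n\ell}t.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the hitting time of $A$, and set $\phi(x):=\EE_x[(1-\tau/\ell)_+]$. Shifting the trajectory by one step decreases $\tau$ by at most $1$, so $P\phi\le\phi+1/\ell$. Since $P\phi-\phi$ has mean zero under $\pi$,
\[
\frac1{4|E|}\sum_{\{x,y\}\in E}(\phi(x)-\phi(y))^2=\langle\phi,\phi-P\phi\rangle_\pi=\langle1-\phi,P\phi-\phi\rangle_\pi\le\frac1\ell.
\]
The first bound follows by the Cauchy-Schwarz inequality.

For the second bound, consider the stationary walk indexed by $\mathbb Z$. Let $F_s$ be the event that it visits $A$ at least once during $(s-\ell,s]$ and fewer than $n$ times during $[s,s+t)$. Given $X_0$, the past and the future are independent lazy walks, by reversibility. As $\phi(x)\le\PP_x(\tau<\ell)$, the sum to be estimated is at most $\PP(F_0)$. Now suppose that $F_s$ occurs for some $0\le s<t$. Then the last visit to $A$ up to time $s$ lies in $(s-\ell,s]$, and it is one of the last $n$ visits before time $t$. This is possible for at most $n\ell$ values of $s$. By stationarity, $t\,\PP(F_0)\le n\ell$.
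\end{proof}

\subsection{Cells and eigenvalues}
The following construction is a localized form of the one in \cite{HL}.

\begin{lemma}[From total variation to cells]\label{lm:cells}
Let $\phi\colon V\to[0,1]$ and $t\ge1$. There are disjoint sets $C_z\subseteq B(z,t)\cap\{\phi>0\}$, indexed by $z\in V$, which cover $\{\phi=1\}$ and satisfy
\[
\Big|\bigcup_{z\in V}\partial C_z\Big|\le\sum_{\{x,y\}\in E}|\phi(x)-\phi(y)|+2|E|\sum_{x\in V}\pi(x)\phi(x)\,\tv_t(x).
\]
\end{lemma}

\begin{proof}
Let $(\xi_z)_{z\in V}$ be independent standard exponential variables, and let $\Lambda(x)\in B(x,t)$ be the vertex $z$ that minimizes $\xi_z/P^t(x,z)$. Fix $x,y$, and write $\mu=P^t(x,\cdot)$, $\nu=P^t(y,\cdot)$ and $a=\|\mu-\nu\|_{\mathrm{TV}}$. We have $\Lambda(x)=\Lambda(y)=z$ as soon as
\[
\frac{\xi_z}{(\mu\wedge\nu)(z)}<\frac{\xi_w}{(\mu\vee\nu)(w)}\qquad\text{for all }w\ne z,
\]
and this event has probability at least $(\mu\wedge\nu)(z)/(1+a)$. Summing over $z$ gives $\PP(\Lambda(x)\ne\Lambda(y))\le1-\frac{1-a}{1+a}\le2a$, which is the bound of \cite{AS}.

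Let $\zeta$ be uniform on $(0,1)$ and independent of $\xi$, and set $C_z:=\{x\colon\Lambda(x)=z,\ \phi(x)\ge\zeta\}$. An edge $\{x,y\}$ belongs to some $\partial C_z$ with probability at most
\[
|\phi(x)-\phi(y)|+\phi(x)\,\tv_t(x)+\phi(y)\,\tv_t(y).
\]
Summing over the edges shows that the required inequality holds in expectation, hence for some realization.
\end{proof}

\begin{lemma}[From cells to eigenvalues]\label{lm:eigen}
Let $\theta,v>0$ and $\rho\in(0,1)$. Suppose that after the deletion of at most $\theta(1-\rho)|E|/4$ edges, the components of volume at most $v$ have total volume at least $\theta|E|$. Then $\cN_\rho(G)\ge\theta|E|/(2v)$.
\end{lemma}

\begin{proof}
A deleted edge is in the boundary of at most two components. The components $S$ with $|\partial S|\ge(1-\rho)\vol(S)$ thus have total volume at most $\theta|E|/2$. This leaves $k\ge\theta|E|/(2v)$ components $S_1,\dots,S_k$ with $|\partial S_i|<(1-\rho)\vol(S_i)$. Use the scalar product $\langle f,g\rangle=\sum_x\deg(x)f(x)g(x)$. For every non-zero $f=\sum_ic_i\mathbf 1_{S_i}$,
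\[
\langle f,(I-P)f\rangle=\frac12\sum_{\{x,y\}\in E}(f(x)-f(y))^2\le\sum_ic_i^2|\partial S_i|<(1-\rho)\langle f,f\rangle.
\]
The min-max principle gives $\lambda_k>\rho$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
\subsection{Reduction to the cutting theorem}
We first deduce the spectral statements from Theorem~\ref{th:cut}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\delta=\theta(1-\rho)/4$, and let $\varepsilon_0$ be the corresponding constant in Theorem~\ref{th:cut}. If $C$ is large enough in Theorem~\ref{th:main}, then $\varepsilon\le\theta\varepsilon_0/2$. Suppose that the first and third properties fail. Then Theorem~\ref{th:cut} applies, and at least $\theta|E|/2$ light edges survive the deletion. Their components have volume at most $1/\varepsilon_0$ each, and at least $\theta|E|$ in total. Lemma~\ref{lm:eigen} yields $\cN_\rho(G)\ge\theta\varepsilon_0|E|/2\ge\varepsilon|E|$.
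\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iff}]
Theorem~\ref{th:main} shows that (i) implies (ii), which clearly implies (iii). For $\rho>1/2$ and any graph $G$, we have
\[
(2\rho-1)^2\,\cN_\rho(G)\le\mathrm{tr}(Q^2)=\sum_{\{x,y\}\in E}\frac2{\deg(x)\deg(y)}\le2|E_\Delta(G)|+\frac{2|E|}\Delta.
\]
Taking $\Delta$ large shows that (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:first}]
Since $|E_n|\ge|V_n|/2$, it is enough to check (i). Under uniform integrability, we can choose $\Delta$ so that the vertices of degree larger than $\Delta$ have volume at most $|V_n|/4$. Then half of the edges are light. If there is a local weak limit, then for some $\Delta$ and all large $n$, half of the vertices are incident to a $\Delta$-light edge. Hence $|E_\Delta(G_n)|\ge|V_n|/4$, which gives (i) when the average degree is bounded.
\end{proof}

\subsection{Light edges control their neighbourhood}
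The star shows that a single vertex of small degree says nothing about the degrees of its neighbours. Two adjacent ones do. To see this we test the curvature against a distance function, as in the Laplacian comparison of \cite{MW}.

\begin{lemma}[Degrees propagate]\label{lm:propagate}
Let $x'\sim x\sim y$, with $\deg(x),\deg(x')\le D$ and $\kappa(x,y)\ge-\frac1{4D}$. Then $\deg(y)\le8D^2$.
\end{lemma}

\begin{proof}
We may assume that $y\ne x'$. Let $f$ be the distance to $\{x,x'\}$. It vanishes at $x$ and $x'$ and equals $1$ at the other neighbours of $x$, so $Pf(x)\le\frac12-\frac1{2D}$. At most $2D$ vertices satisfy $f\le1$, so
\[
Pf(y)\ge\frac12+\Big(1-\frac{2D}{\deg(y)}\Big).
\]
Since $f$ is $1$-Lipschitz,
\[
1+\frac1{4D}\ge1-\kappa(x,y)\ge Pf(y)-Pf(x)\ge1+\frac1{2D}-\frac{2D}{\deg(y)}.\qedhere
\]
\end{proof}

Fix $\delta\in(0,1)$, and set
\[
R=\lceil15/\delta\rceil,\quad\ell=R^2,\quad t=2\Delta R^5,\quad r=3t,\quad D=(8\Delta)^{2^r},\quad\varepsilon=D^{-r-2}.
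\]
Then $\log\log(1/\varepsilon)=O(\Delta/\delta^5)$. The statement of Theorem~\ref{th:cut} becomes weaker when $\varepsilon$ decreases, so it is enough to prove it for this value. Call an edge \emph{bad} if its curvature is below $-\varepsilon$, and assume that there are fewer than $\varepsilon|E|$ bad edges. Call a light edge \emph{clean} if no endpoint of a bad edge is within distance $r$ of it.

\begin{lemma}[Most light edges are clean]\label{lm:clean}
At most $|E|/R$ light edges are not clean. Every vertex within distance $r$ of a clean edge has degree at most $D$.
\end{lemma}

\begin{proof}
Consider a path that starts with a light edge and continues with at most $r$ edges, none of which is bad. Since $\varepsilon\le1/(4D)$, we can apply Lemma~\ref{lm:propagate} repeatedly. The degree of the vertex reached after $s$ further steps is at most $(8\Delta)^{2^s}/8\le D$. This proves the second claim.

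Let $e$ be a light edge that is not clean, and take a shortest path from $e$ to the set of endpoints of bad edges. This path has length at most $r$ and contains no bad edge, so all its vertices have degree at most $D$. Read backwards, it shows that $e$ is the last edge of a walk of length at most $r+1$ that starts at an endpoint of a bad edge and only visits vertices of degree at most $D$. There are at most $2\varepsilon|E|\cdot2D^{r+1}=4|E|/D\le|E|/R$ such walks.
\end{proof}

\subsection{Clean edges can be cut into small pieces}
\begin{proof}[Proof of Theorem~\ref{th:cut}]
Let $A$ be the set of endpoints of clean edges, and let $\phi$ be given by Lemma~\ref{lm:cutoff}. If $\phi(x)>0$, then the walk from $x$ stays within distance $\ell+t$ of $A$ up to time $t$. As $\ell+t+R\le r$, it follows that $P^sK_R(x)\le\varepsilon$ for all $s<t$. Lemmas~\ref{lm:tv} and~\ref{lm:cutoff} now give
\[
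\sum_{x\in V}\pi(x)\phi(x)\,\tv_t(x)\le\frac4R+4\varepsilon t+\frac{2\Delta R^2\ell}t\le\frac6R.
\]
Let $(C_z)$ be the cells provided by Lemma~\ref{lm:cells}. Delete all their boundary edges, as well as the light edges that are not clean. The proportion of deleted edges is at most
\[
\frac2R+\frac{12}R+\frac1R\le\delta.
\]
A remaining light edge has its endpoints in $A$, so its component is contained in a cell $C_z$. Since this cell meets $A$, the ball $B(z,t)$ is within distance $2t\le r$ of $A$. By Lemma~\ref{lm:clean}, $\vol(C_z)\le\vol(B(z,t))\le D^{t+2}\le1/\varepsilon$.
\end{proof}

\subsection{Growing degrees}
\begin{proof}[Proof of Theorem~\ref{th:growing}]
This time take $R=\lceil20/(1-\rho)\rceil$, $t=2\Delta R^2$ and $A=V$, so that the last term in Lemma~\ref{lm:tv} vanishes. Let $\eta$ be the average of $\kappa_-$ over the edges. A ball of radius $s$ has volume at most $\Delta^{s+2}$. Bounding the maximum in the definition of $K_R$ by a sum, we get $\sum_x\pi(x)K_R(x)\le\Delta^{R+2}\eta$. By Lemma~\ref{lm:tv} and the invariance of $\pi$,
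\[
\sum_{x\in V}\pi(x)\,\tv_t(x)\le\frac4R+8R^2\Delta^{R+3}\eta\le\frac5R,
\]
provided that $\eta\le\Delta^{-C/(1-\rho)}$ with $C$ large. Lemma~\ref{lm:cells} with $\phi=1$ cuts the whole graph into pieces of volume at most $\Delta^{t+2}$ by deleting at most $10|E|/R\le(1-\rho)|E|/2$ edges. Lemma~\ref{lm:eigen} with $\theta=2$ gives $\cN_\rho(G)\ge\Delta^{-t-2}|E|$.
\end{proof}

\section{Non-negatively curved expanders}\label{sec:example}
We now prove Theorem~\ref{th:example}.

\subsection{Pseudo-random links}
The cliques in our graphs will be joined by bipartite graphs of small density. The two lemmas below show that, for transportation purposes, these links are almost as good as complete ones.

\begin{lemma}[Links]\label{lm:link}
Let $q\ge2$ be a power of $2$, let $g\ge1$ be an integer, and let $\beta\in\{\frac1q,\frac2q,\dots,1\}$. There is a bipartite graph with sides of sizes $q^2$ and $gq^2$ such that:
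\begin{itemize}
\item every vertex is adjacent to exactly a fraction $\beta$ of the opposite side;
\item any two subsets of opposite sides with relative sizes larger than $q^{-1/2}$ are joined by an edge.
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to treat $g=1$, and then to replace each vertex of the second side with $g$ copies. Choose $H\subseteq\FF_q$ of size $\beta q$ with $0\in H$. Take both sides equal to $\FF_q^2$, and join $(a,b)$ to $(a',b')$ when $b+b'+aa'\in H$. The first property is clear.

For the second, we keep only the edges with $b+b'+aa'=0$. They form a $q$-regular point-line incidence graph; let $M$ be its biadjacency matrix. Two distinct vertices of the first side have one common neighbour if their first coordinates differ, and none otherwise. Thus $MM^\top=qI+\mathbf 1\mathbf 1^\top-M'$, where $M'$ is block diagonal with all-ones blocks, hence positive semi-definite. The second singular value of $M$ is therefore at most $\sqrt q$. The number of edges between $S$ and $S'$ is then at least $|S||S'|/q-\sqrt{q|S||S'|}$, which is positive when $|S||S'|>q^3$.
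\end{proof}

\begin{lemma}[Transport across a link]\label{lm:transport}
Let $c,c'$ be two cliques in a graph, joined by a link as in Lemma~\ref{lm:link}. Let $\mu$ and $\nu$ be measures on $c$ and $c'$ with the same mass $\sigma$, and with densities at most $M$ with respect to the uniform probability measures. Then
\[
\cW(\mu,\nu)\le\sigma+2Mq^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $f$ be $1$-Lipschitz and put $\xi=q^{-1/2}$. Let $u$ be the smallest number such that $\{f\le u\}$ has relative size larger than $\xi$ in $c$. Let $v$ be the largest number such that $\{f\ge v\}$ has relative size larger than $\xi$ in $c'$. These two sets are joined by an edge, so $v\le u+1$. On the clique $c$ we have $f\ge u-1$, and $\{f<u\}$ has relative size at most $\xi$. Hence $\int f\,\dd\mu\ge u\sigma-M\xi$. In the same way, $\int f\,\dd\nu\le v\sigma+M\xi$. We conclude by Kantorovich duality.
\end{proof}

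\subsection{The construction}
\paragraph{Parameters.} Levels are indexed by integers $i\ge0$, and \emph{step $i$} is the passage from level $i$ to level $i+1$. Steps are grouped into consecutive stages $j=1,2,\dots$ Stage $j$ consists of $j$ \emph{path steps} followed by $j^2$ \emph{cube steps}, and it ends at level $I_j=\sum_{u\le j}(u+u^2)$. To each step $i$ of stage $j$ we attach three integers:
\[
\begin{array}{l|ccc}
&g_i&a_i&b_i\\\hline
s\text{-th path step}\quad(1\le s\le j)&4^{(s+1)j}&1&1\\
s\text{-th cube step}\quad(1\le s\le j^2)&4^{(j+2)j}&j^2-s+1&s\,4^{2j^2}
\end{array}
\]
A cube step with $s\ge2$ is called \emph{inner}. Put $m_i=g_0\cdots g_{i-1}$ and $q_i=\sqrt{m_i}$, which is a power of $2$. For a step $i$ of stage $j\ge2$, we have
\begin{equation}\label{eq:orders}
i=\Theta(j^3),\qquad\log m_i=\Theta(j^5),\qquad a_i,b_i,g_i\le e^{O(j^2)}.
\end{equation}
Here and below, the implicit constants are absolute. We only use stages $j>J$, where $J$ is a fixed integer, chosen large enough for all the estimates below. A quantity is \emph{negligible} if it is at most $e^{-\Omega(j^5)}$ in absolute value. Let $\beta_i$ be the smallest multiple of $1/q_i$ such that
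\[
U_i:=a_ig_i\beta_i\ge1+\frac1i.
\]
By \eqref{eq:orders}, $U_i$ equals $1+1/i$ up to a negligible error, and $\beta_i\le1$.

\paragraph{The graphs.} Each graph $G_j$, $j\ge J$, is a disjoint union of cliques called \emph{cells}, together with links between cells. Every cell has a level, and a cell of level $i$ has $m_i$ vertices. A cell of level $i$ is linked to some cells of level $i+1$, its \emph{parents}, of which it is a \emph{child}. Each such link is a copy of the graph of Lemma~\ref{lm:link} with parameters $(q_i,g_i,\beta_i)$.

The graph $G_J$ is a single cell of level $I_J$. Given $G_{j-1}$, which has a unique top cell, we build $G_j$ as follows. Let $\Sigma$ be an alphabet with $4^{2j^2}$ letters, and let $*$ be an additional symbol.
\begin{enumerate}
\item Take one copy of $G_{j-1}$ for each word in $\Sigma^{j^2}$. Above the top cell of each copy, place a chain of $j$ new cells, each being the only parent of the previous one. Label the last cell of the chain with the word of that copy.
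\item Add one cell for each word in $(\Sigma\cup\{*\})^{j^2}$ that contains a star. A word with $s$ stars has level $I_{j-1}+j+s$. The parents of a word, with or without stars, are obtained by replacing one of its letters with a star.
\end{enumerate}
The graph $G_j$ is connected, and its top cell is the word made only of stars. At step $i$, each lower cell has $a_i$ parents and each upper cell has $b_i$ children.

\paragraph{Degrees.} From now on we work in one of these graphs, other than $G_J$. A vertex of level $i$ has $m_i-1$ neighbours in its own cell, $U_im_i$ neighbours above and $L_im_i$ neighbours below, where
\begin{equation}\label{eq:L}
L_{i+1}=\frac{b_i\beta_i}{g_i}=\frac{b_i}{a_ig_i^2}\,U_i.
\end{equation}
It is understood that $L_i$ is replaced by $0$ at the bottom level, and $U_i$ by $0$ at the top level. The degree at level $i$ is thus $m_iS_i$, with
\[
S_i:=1+U_i+L_i-1/m_i.
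\]

\begin{lemma}[Orders of magnitude]\label{lm:orders}
We have $\frac12\le S_i\le3$ at every level. Moreover, for every step $i$ of the graph, belonging to stage $j$:
\begin{enumerate}[(a)]
\item $e^{-O(j^2)}\le\beta_i\le2\cdot4^{-2j}$, and $L_i,L_{i+1}=O(j^24^{-4j})$;
\item $S_i-S_{i+1}=\Omega(j^{-6})$;
\item if the step is inner, then $g_{i-1}=g_i$ and $\beta_{i-1}\le\beta_i$;
\item if the step is not inner, then $L_i=O(j^24^{-j})\,\beta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:L}, $L_{i+1}\le2\cdot4^{-2(s+1)j}$ after the $s$-th path step, and $L_{i+1}\le2j^24^{-4j}$ after a cube step. Together with $\beta_i=U_i/(a_ig_i)$, this gives (a) and the bounds on $S_i$.

Up to a negligible error, $S_i-S_{i+1}\ge\frac1{i(i+1)}-L_{i+1}$. This proves (b).

For an inner step, $a_{i-1}/a_i\ge1+j^{-2}$, whereas $U_i/U_{i-1}\ge1-O(j^{-6})$. This proves (c).

There are three cases in (d). At the first path step, $\beta_i\ge4^{-2j}$ and we use (a). At the $s$-th path step with $s\ge2$, we have $\beta_i\ge4^{-(s+1)j}$ and $L_i\le2\cdot4^{-2sj}$. At the first cube step, $\beta_i\ge j^{-2}4^{-(j+2)j}$ and $L_i\le2\cdot4^{-2(j+1)j}$.
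\end{proof}

\subsection{The curvature is non-negative}
By convexity, $\cW(P(x,\cdot),P(y,\cdot))\le\frac12+\frac12\cW(Q(x,\cdot),Q(y,\cdot))$ for every edge $\{x,y\}$. It is thus enough to prove that
\[
\cW(\mu,\nu)\le1,\qquad\text{where }\mu=Q(x,\cdot)\text{ and }\nu=Q(y,\cdot).
\]
If $x$ and $y$ are in the same cell, then $\mu$ and $\nu$ give the same mass to every cell. Since cells are cliques, the inequality holds. We now suppose that $x$ is in a cell $c$ of level $i$ and that $y$ is in a parent $c'$ of $c$. Let $j$ be the stage of step $i$.

\paragraph{Common neighbours.} The $\beta_im_{i+1}-1$ neighbours of $x$ in $c'\setminus\{y\}$ are also neighbours of $y$. On this set $\nu\le\mu$, because $\deg(y)\ge\deg(x)$. Subtract from both $\mu$ and $\nu$ the restriction of $\nu$ to this set. We obtain measures $\mu',\nu'$ of mass $1-\omega$, where
\[
\frac{\beta_i}4\le\omega=\frac{\beta_im_{i+1}-1}{m_{i+1}S_{i+1}}\le2\beta_i,
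\]
and we have $\cW(\mu,\nu)\le\cW(\mu',\nu')$.

\paragraph{A transport plan between cells.} Put $h_i=(1-1/m_i)/S_i$. The masses that we need are as follows.
\[
\begin{array}{l|ccc}
&\text{own cell}&\text{each child}&\text{each parent other than }c'\\\hline
\mu'\ (\text{cell }c)&h_i&\beta_{i-1}/(g_{i-1}S_i)&\beta_ig_i/S_i\\
\nu'\ (\text{cell }c')&h_{i+1}-\omega&\beta_i/(g_iS_{i+1})&\beta_{i+1}g_{i+1}/S_{i+1}
\end{array}
\]
We match the masses of $\mu'$ with those of $\nu'$ in four rounds.
\begin{enumerate}
\item Send the mass of $c$ to $c'$. If step $i$ is not inner, also send to $c'$ the total mass $L_i/S_i$ of the children of $c$. There is enough room: by Lemma~\ref{lm:orders}(a,b),
\[
h_{i+1}-h_i=\Omega(j^{-6}),\qquad\text{while}\qquad\omega+L_i/S_i=O(4^{-2j}).
\]
\item If step $i$ is inner, each child of $c$ is obtained by writing a letter in place of one of the stars of $c$. Send its mass to the child of $c'$ obtained by writing the same letter at the same position. This map is injective, and each cell is sent to one of its parents. There is enough room by Lemma~\ref{lm:orders}(b,c).
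\item If $c$ has a parent $c''\ne c'$, then step $i$ is a cube step and step $i+1$ is inner. Send the mass of $c''$ to the unique common parent of $c'$ and $c''$. This map is injective too. There is enough room by Lemma~\ref{lm:orders}(b), and by (c) applied to step $i+1$.
\item The remaining mass of $\mu'$ lies in $c'$. Match it with the remaining mass of $\nu'$, all of which lies in $c'$ or in cells linked to $c'$.
\end{enumerate}

\paragraph{Its cost.} Whenever this plan sends mass from one cell to another, we transport the corresponding multiple of the restriction of $\mu'$ to the first cell onto the corresponding multiple of the restriction of $\nu'$ to the second. All atoms of $\mu'$ and $\nu'$ are at most $2/m_i$, and the cells involved have at most $e^{O(j^2)}m_i$ vertices. The measures being transported therefore have densities at most $e^{O(j^2)}$.

Within a cell, the cost is at most the transported mass. Between two linked cells, Lemma~\ref{lm:transport} and \eqref{eq:orders} show that the same holds up to a negligible error. There are at most $e^{O(j^2)}$ pairs of cells, so the total error is negligible.

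The only pairs of cells that are neither equal nor linked occur in round 1, when step $i$ is not inner. They carry a mass at most $2L_i$, which goes from neighbours of $x$ to neighbours of $y$, hence over a distance at most $3$. By Lemma~\ref{lm:orders}(d), we get in all cases
\[
\cW(\mu,\nu)\le1-\frac{\beta_i}4+O(j^24^{-j})\,\beta_i+e^{-\Omega(j^5)}.
\]
Since $\beta_i\ge e^{-O(j^2)}$, the right-hand side is at most $1$ when $J$ is large. This proves Theorem~\ref{th:example}(a).

\subsection{The graphs are expanders with a local limit}
Let $n_i$ be the number of vertices of level $i$, and put $\Pi_i=n_im_i$. Counting the edges between levels $i$ and $i+1$ in two ways gives $U_i\Pi_i=L_{i+1}\Pi_{i+1}$, that is,
\begin{equation}\label{eq:Pi}
\frac{\Pi_{i+1}}{\Pi_i}=\frac{a_ig_i^2}{b_i}\ge4.
\end{equation}

\paragraph{Spectral gap.} Let $T$ be the top level, and let $f\colon V\to\mathbb R$ have mean zero on the top cell. Write $f_i$ for the root mean square of $f$ over level $i$. For $i<T$, write $e_i$ for the root mean square of $f(x)-f(y)$ over the edges between levels $i$ and $i+1$, and define $e_T$ in the same way using the edges inside the top cell.

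The top cell is a clique, so $f_T\le e_T$. The graph between two consecutive levels is biregular, so Minkowski's inequality gives $f_i\le f_{i+1}+e_i$. With the convention $f_{T+1}=0$, it follows from \eqref{eq:Pi} that
\[
\sqrt{\Pi_i}\,f_i\le\tfrac12\sqrt{\Pi_{i+1}}\,f_{i+1}+\sqrt{\Pi_i}\,e_i
\]
at every level. Taking $\ell^2$ norms in $i$ yields $\sum_i\Pi_if_i^2\le4\sum_i\Pi_ie_i^2$. The edge sets defining the $e_i$ are disjoint, and the $i$-th one has at least $\Pi_i/4$ elements. Therefore
\[
\sum_{x\in V}\deg(x)f(x)^2\le3\sum_i\Pi_if_i^2\le48\sum_{\{x,y\}\in E}(f(x)-f(y))^2=96\,\langle f,(I-P)f\rangle,
\]
with the scalar product weighted by degrees. This holds on a subspace of codimension one, so $1-\lambda_2\ge1/96$. This proves (b).

\paragraph{Moments.} The ratio in \eqref{eq:Pi} is at most $e^{O(j^2)}$ for each of the $j$ path steps of stage $j$. It is at most $j^24^{4j}$ for each of the $j^2$ cube steps. Writing $I=I_J$ for the bottom level, we deduce that $\Pi_i/\Pi_I\le e^{O(j^4)}$ at the levels of stage $j$. On the other hand, $m_i\ge e^{\Omega(j^5)}$ by \eqref{eq:orders}. For $0\le p<1$, it follows that
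\begin{equation}\label{eq:moments}
\sum_i\frac{n_i}{n_I}(3m_i)^p\le3m_I\sum_i\frac{\Pi_i}{\Pi_I}\,m_i^{p-1}\le3m_I\sum_{j>J}e^{O(j^4)-(1-p)\Omega(j^5)}<\infty.
\end{equation}
This bound is the same for all the graphs of the sequence. Since degrees at level $i$ are at most $3m_i$ and $|V|\ge n_I$, it proves (d).

\paragraph{Local convergence.} By \eqref{eq:Pi}, the ratios $n_i/n_I$ do not depend on the graph, as long as it contains level $i$. By \eqref{eq:moments} with $p=0$, they are summable. The level of a uniform vertex of $G_j$ therefore converges in law, as $j\to\infty$, to an almost surely finite random variable.

Next, the subgraph of $G_j$ induced by the levels up to $I_{j-1}$ is a disjoint union of copies of $G_{j-1}$. Hence, for fixed $i$ and $r$, the law of the ball of radius $r$ around a uniform vertex of level $i$ does not depend on $j$ once $I_j\ge i+r$. These two facts prove (c). As $|V(G_j)|\ge m_{I_j}\to\infty$, the proof of Theorem~\ref{th:example} is complete.\qed

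\begin{thebibliography}{99}

\bibitem{AS}
O.~Angel and Y.~Spinka.
\newblock Pairwise optimal coupling of multiple random variables.
\newblock Preprint, 2019.

\bibitem{BCH}
S.~Bai, H.~Cheng and B.~Hua.
\newblock Bounded-degree graphs with nonnegative Ollivier-Ricci curvature have polynomial volume growth.
\newblock arXiv:2612.08697, 2026.

\bibitem{BS}
I.~Benjamini and O.~Schramm.
\newblock Recurrence of distributional limits of finite planar graphs.
\newblock {\em Electron. J. Probab.}, 6, no.~23, 2001.

\bibitem{BD}
M.~Bordewich and M.~Dyer.
\newblock Path coupling without contraction.
\newblock {\em J. Discrete Algorithms}, 5(2):280--292, 2007.

\bibitem{BHM}
C.~Brena, T.~Hutchcroft and F.~M\"unch.
\newblock Transitive graphs of non-negative Ollivier-Ricci curvature have polynomial growth.
\newblock arXiv:2512.03968v2, 2026.

\bibitem{HL}
T.~Hutchcroft and I.~M. Lopez.
\newblock A relation between isoperimetry and total variation decay with applications to graphs of non-negative Ollivier-Ricci curvature.
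\newblock arXiv:2411.04988, 2024.

\bibitem{M}
F.~M\"unch.
\newblock Non-negative Ollivier curvature on graphs, reverse Poincar\'e inequality, Buser inequality, Liouville property, Harnack inequality and eigenvalue estimates.
\newblock {\em J. Math. Pures Appl.}, 170:231--257, 2023.

\bibitem{MS}
F.~M\"unch and J.~Salez.
\newblock Mixing time and expansion of non-negatively curved Markov chains.
\newblock arXiv:2206.08294, 2022.

\bibitem{MW}
F.~M\"unch and R.~K. Wojciechowski.
\newblock Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds.
\newblock {\em Adv. Math.}, 356:106759, 2019.

\bibitem{O09}
Y.~Ollivier.
\newblock Ricci curvature of Markov chains on metric spaces.
\newblock {\em J. Funct. Anal.}, 256(3):810--864, 2009.

\bibitem{O10}
Y.~Ollivier.
\newblock A survey of Ricci curvature for metric spaces and Markov chains.
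\newblock In {\em Probabilistic approach to geometry}, Adv. Stud. Pure Math. 57, pages 343--381. Math. Soc. Japan, 2010.

\bibitem{S}
J.~Salez.
\newblock Sparse expanders have negative curvature.
\newblock {\em Geom. Funct. Anal.}, 32(6):1486--1513, 2022.
\newblock Section numbers refer to arXiv:2101.08242.

\bibitem{Z}
C.~Zhou.
\newblock Pointwise subexponential growth and near-diffusive displacement on bounded-degree graphs with non-negative Ollivier-Ricci curvature.
\newblock arXiv:2607.27162, 2026.

\bibitem{short}
A short proof of polynomial growth under nonnegative Ollivier-Ricci curvature.
\newblock arXiv:2612.15157, 2026.

\end{thebibliography}
\end{document}
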